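\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{The limits of orbit parametrizations of Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\geq 6$ no representation of a linear algebraic group
parametrizes the $n$-Selmer elements of a non-isotrivial family of Jacobians, of
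any genus, and that $n=5$ occurs only in genus one. The same holds for actions on
homogeneous spaces. We also determine exactly which $n$ occur for the general
curve of genus $g$, the general hyperelliptic curve and the general elliptic curve
with marked points. Along the way, we show that the Jacobian of a non-isotrivial
curve of genus at least two over $\CC(t)$ has no full level $n$ structure with
$n\geq 5$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Let $f(x,y)$ be a general binary quartic form, and let $E$ be the Jacobian of the
curve $z^2=f(x,y)$. The stabilizer of $f$ in $PGL_2$ is the group $E[2]$. As a
result, over a number field, the elements of the $2$-Selmer group of $E$
correspond to orbits of quartics with the same invariants as $f$. Ternary cubics,
pairs of quaternary quadrics and quintuples of alternating $5\times 5$ matrices
play the same role for $E[3]$, $E[4]$ and $E[5]$ (see \cite[\S 5.1]{BSW}). By
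counting orbits in these four representations, Bhargava and Shankar found the
average size of the $n$-Selmer group of elliptic curves over $\QQ$ for $n\leq 5$
\cite{BS}. This paper is about how far the list can be continued.

Suppose that a linear algebraic group $G$ acts on a vector space $V$ over a field
$k$. The $G(k)$-orbits inside the geometric orbit of $v\in V(k)$ form the kernel
of $H^1(k,G_v)\to H^1(k,G)$, where $G_v$ is the stabilizer
\cite[Proposition 1]{BG2}. The $n$-Selmer group of a Jacobian $J$ lies in
$H^1(k,J[n])$. The method therefore starts from a curve $C_v$ attached to the
general vector $v$, together with an identification of $G_v$ with the $n$-torsion
of the Jacobian of $C_v$.

\begin{pro}\label{q:main}
For which $n$, and for which families of curves, is there a representation whose
generic stabilizer is the $n$-torsion of the Jacobian? In particular, is there
one with $n\geq 6$?
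\end{pro}

Many such representations have been found. Bhargava and Gross \cite{BG1} treated
$n=2$ for hyperelliptic curves of every genus, and Thorne \cite{Th1} treated $n=2$
for the curves attached to simply laced Dynkin diagrams, which include plane
quartics. The case $n=3$ in genus two is due to Rains and Sam \cite{RS} and to
Romano and Thorne \cite{RT}. Bhargava and Ho \cite{BH} gave a long list in genus
one, including families with marked points. Most of these examples come from
Vinberg's graded Lie algebras (see \cite{Gr}). No example with $n\geq 6$ is known.
However, a search through graded Lie algebras or coregular representations says
nothing about other representations, or about groups that are not reductive.

We answer the second question of Problem \ref{q:main} for all families of curves
with varying moduli. \emph{For every non-isotrivial family of genus $g$, one has
$n\leq 5$ if $g=1$ and $n\leq 4$ if $g\geq 2$} (Theorem \ref{t:main}). We put no
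condition on the group, the representation or the ring of invariants. The vector
space may be replaced by any homogeneous space, and the $n$-torsion need only be a
subquotient of the component group of the stabilizer (Definition \ref{d:param}).
For the three standard kinds of families we obtain a complete answer.
\begin{itemize}
\item For curves of genus $g$ with general moduli, a parametrization exists
exactly when $g=1$ and $n\leq 5$, or $g=2$ and $n\leq 3$, or $g=3$ and $n=2$
(Theorem \ref{t:gen}).
\item For hyperelliptic curves of genus $g\geq 2$ with general moduli, it exists
exactly when $n=2$ or $(g,n)=(2,3)$ (Theorem \ref{t:hyp}).
\item For elliptic curves with $m\geq 1$ general marked points, it exists exactly
when $n=2$ and $m\leq 3$, or $n=3$ and $m=1$ (Theorem \ref{t:one}).
\end{itemize}
Every case in these lists is realized by one of the representations cited above,
except for $n=2$, $m=3$, where we use a symmetric space. The obstruction to further
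cases can already be seen in the oldest example.

\begin{ex}\label{ex-1}
The Klein four group generated by $(x,y)\mapsto(x,-y)$ and $(x,y)\mapsto(y,x)$
fixes the plane of quartics $a(x^4+y^4)+bx^2y^2$, and the general quartic is
equivalent to one in this plane. Along the plane the stabilizer does not move, so
the corresponding elliptic curves have a level $2$ structure. For ternary cubics,
the same construction gives the Hesse pencil with its level $3$ structure. A
representation with generic stabilizer $E[7]$ would in the same way contain a
linear subspace dominating the modular curve $X(7)$. This curve has genus three, so
there is no such representation.
\end{ex}

Passing to the fixed space of the generic stabilizer is an idea of Luna and
Richardson \cite{LR}, and the link between the four representations for
$n\leq 5$ and the modular curves of genus zero is classical. We claim no novelty
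for the argument of Example \ref{ex-1}. To go beyond it, we need a version that
works for arbitrary groups and stabilizers (Lemma \ref{l:split}), and a substitute
for the genus of $X(n)$ that works for arbitrary families of curves.

The substitute is a bound on level structures over $\CC(t)$. Nadel \cite{Na}
proved the first such bound for abelian varieties of dimension $g$, and Rousseau
\cite{Ro} improved it to $n\leq 6g$ (see \cite{Br,Ca} for stronger hyperbolicity
statements in the same range). For Jacobians we prove that $n<4+2/g$
(Proposition \ref{p:level}). For the classifications, we show that certain moduli
spaces of curves with level structure are not unirational. For the general curve of
genus $2$ or $3$, this follows from known results on Siegel modular varieties
\cite[II.2]{HS}, and we use the theta-null divisor as is done there. Cadorel
\cite{Ca} treated every genus, for levels above explicit bounds; for instance, he
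needs $n\geq 49$ in genus four, where we need the case $n=2$.

We work over $\CC$. A parametrization over a number field gives one over $\CC$ by
extension of scalars, so the nonexistence statements apply to it. Our results do
not cover isotrivial families, such as families of twists, and they do not decide
the cases $n\leq 4$ for special families other than those listed above.

\smallskip

\noindent{\bf Organization of the paper:} Section \ref{sec-setup} defines
parametrizations and derives from each of them a family with level structure over a
rational base. Section \ref{sec-graph} counts the nodes in the degenerate fibers of
such a family. The bound on $n$ is proved in \S\ref{sec-bound}. The three
classifications occupy \S\ref{sec-general}, \S\ref{sec-hyp} and \S\ref{sec-one}.
We end in \S\ref{sec-questions} with the cases that remain open.

\section{Definitions and the splitting lemma}\label{sec-setup}

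In this section, we make Problem \ref{q:main} precise and remove the group from it.

Let $G$ be a linear algebraic group, not necessarily connected or reductive, with
identity component $G^0$. We say that an irreducible $G$-variety $X$ is of
\emph{homogeneous type} if $G$ acts through a homomorphism to a linear algebraic
group $\Gamma$ that acts transitively on $X$. A representation $V$ is of
homogeneous type, with $\Gamma=V\rtimes GL(V)$. So are products of Grassmannians,
other flag varieties, symmetric spaces, and $G^0$ with the conjugation action.

Put $K=\CC(X)$. The stabilizer of the generic point of $X$ is a linear algebraic
group $S$ over $K$. Its group of geometric components $\pi_0(S)$ is a finite group
with an action of $\mathrm{Gal}(\overline K/K)$. Let $C$ be a smooth, projective,
geometrically connected curve of genus $g\geq 1$ over $K$, with Jacobian $J$. When
$g=1$, we replace $C$ by $J$.

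\begin{defi}\label{d:param}
Let $n\geq 2$. The pair $(G,X)$ \emph{parametrizes the $n$-Selmer elements of $C$}
if $X$ is of homogeneous type and $J[n]$ is isomorphic, as a group with Galois
action, to a subquotient of $\pi_0(S)$.
\end{defi}

This is weaker than asking that $S\cong J[n]$. It allows for central extensions and
for stabilizers of positive dimension. The curve $C$ defines a rational map from $X$
to the moduli space $M_g$, or to $M_{1,1}$ if $g=1$. We call the closure of its image
the \emph{moduli locus} of $C$, and we use the same term for curves with marked
points. The curve is \emph{non-isotrivial} if its moduli locus is not a point.

\begin{lemma}\label{l:split}
If $X$ is of homogeneous type, then there is a dominant rational map
$\PP^N\dashrightarrow X$ such that the absolute Galois group of $\CC(\PP^N)$ acts
trivially on $\pi_0(S)$.
\end{lemma}

\begin{proof}
Let $\mathcal S=\{(\gamma,x):\gamma x=x\}$ be the stabilizer group scheme over $X$.
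The homomorphism $S\to\pi_0(S)$ spreads out. Hence there are a dense open set
$U\subset X$, a finite \'etale group scheme $\Pi$ over $U$, and a homomorphism
$\mathcal S|_U\to\Pi$ that identifies $\pi_0(G_x)$ with $\Pi_x$ for every $x\in U$.

Let $F\subset G$ be a finite subgroup, and let $Z_F$ be the identity component of
the centralizer in $\Gamma$ of the image of $F$. For $y\in X^F$, the surjection
$\Lie\Gamma\to T_yX$ is $F$-equivariant. Taking invariants, we get a surjection
$\Lie Z_F\to (T_yX)^F=T_y(X^F)$. Thus every $Z_F$-orbit in $X^F$ is open, and there
are finitely many orbits. For $y\in X^F$, consider the map
$$a:G^0\times Z_F\to X,\qquad a(\gamma,z)=\gamma zy,$$
and put $W=a^{-1}(U)$. Each $h\in F$ gives the section
$(\gamma,z)\mapsto\gamma h\gamma^{-1}$ of $a^*\mathcal S$. We obtain a homomorphism
$F\times W\to a^*\Pi$ of finite \'etale group schemes over $W$. Call the pair
$(F,y)$ \emph{good} if this homomorphism is surjective over some point of $W$. Since
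$W$ is connected, it is then surjective everywhere, and $a^*\Pi$ is constant.

The group $G$ has countably many $G^0$-conjugacy classes of finite subgroups.
Indeed, for a finite group $F$, the vanishing of $H^1(F,\Lie G)$ implies that the
$G^0$-orbits in the variety $\mathrm{Hom}(F,G)$ are open \cite{We}. Choose one
subgroup $F$ from each class, and one point $y$ from each $Z_F$-orbit in $X^F$. This
gives countably many pairs $(F,y)$.

Now let $x\in U$. Every complex linear algebraic group has a finite subgroup that
meets all of its components \cite[Lemme 5.11]{BoS}, \cite{Bri}. Write such a
subgroup of $G_x$ as $\gamma F\gamma^{-1}$, with $\gamma\in G^0$ and $F$ one of the
chosen subgroups. Then $\gamma^{-1}x\in X^F$, so $\gamma^{-1}x=zy$ for some
$z\in Z_F$ and one of the chosen points $y$. The pair $(F,y)$ is good, as one sees
at the point $(\gamma,z)$, and $x$ is in the image of the corresponding map $a$.

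Therefore $U$ is covered by the images of countably many maps $a$ attached to good
pairs. As $\CC$ is uncountable, one of these maps is dominant. Its source is a
connected linear algebraic group, hence a rational variety.
\end{proof}

We say that a smooth family of curves over a base $B$ \emph{has level $n$} if the
monodromy acts trivially on the first homology of a fiber with coefficients in
$\ZZ/n$.

\begin{cor}\label{c:split}
Suppose that $(G,X)$ parametrizes the $n$-Selmer elements of $C$, and that the
moduli locus of $C$ has dimension $d\geq 1$. Then there is a smooth family of curves
of level $n$ over a dense open set $B\subset\PP^d$ that has the same moduli locus as
$C$. There is also a non-isotrivial family of genus $g$ and level $n$ over a dense
open subset of $\PP^1$. The first statement holds for curves with marked points as
well.
\end{cor}

\begin{proof}
Pull $C$ back along the map of Lemma \ref{l:split}. The moduli locus does not
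change, since the map is dominant. The Galois action on $J[n]$ becomes trivial,
since $J[n]$ is a subquotient of $\pi_0(S)$. Spread the curve out over an open
subset of $\PP^N$, and restrict it to a general linear subspace of dimension $d$, or
to a general line.
\end{proof}

\section{A lemma on graphs}\label{sec-graph}

In this section, we show that a level structure forces every degenerate fiber to
have many nodes, in proportion to its toric rank. Graphs may have loops and multiple
edges. After orienting the edges of a graph $\Lambda$, we view $H_1(\Lambda,\ZZ)$ as
a group of integer vectors indexed by the edges, with the usual dot product.

\begin{lemma}\label{l:graph}
Let $\Lambda$ be a finite graph with first Betti number $r$. If $a\cdot b$ is
divisible by $n$ for all $a,b\in H_1(\Lambda,\ZZ)$, then $\Lambda$ has at least $nr$
edges that are not bridges.
\end{lemma}

\begin{proof}
Deleting the bridges does not change $H_1$, so we may assume that $\Lambda$ is
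$2$-edge-connected. Such a graph has an ear decomposition: it is built from a single
vertex by attaching $r$ paths, one at a time, along their endpoints, and all the
intermediate graphs are $2$-edge-connected. It suffices to show that each of these
paths has length divisible by $n$.

Let $P$ be a path from $u$ to $v$ that is attached to the intermediate graph
$\Lambda'$. If $u=v$, then $P$ is a cycle and its length is $P\cdot P$. If $u\neq v$,
Menger's theorem gives edge-disjoint paths $P_1,P_2$ from $v$ to $u$ in $\Lambda'$.
Then $P+P_1$ and $P+P_2$ are cycles, and their dot product is the length of $P$.
\end{proof}

\begin{lemma}\label{l:nodes}
Consider an algebraic family of curves of genus $g\geq 1$ near a puncture of a smooth
base curve, with a section if $g=1$. Suppose that the local monodromy $T$ on first
homology satisfies $T\equiv 1 \pmod n$, with $n\geq 3$. Then the family has semistable
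reduction. If the dual graph of the central fiber of the minimal regular model has
first Betti number $r$, then this fiber has at least $nr$ non-separating nodes.
\end{lemma}

\begin{proof}
The Jacobian has semistable reduction by Raynaud's criterion
\cite[Expos\'e IX, 4.7]{SGA}, and so does the curve \cite[Theorem 2.4]{DM}. Let
$\Lambda$ be the dual graph, and let $v_e$ be the vanishing cycle of the node $e$. By
the Picard--Lefschetz formula,
$$\langle Tx-x,y\rangle=\pm\sum_e\langle x,v_e\rangle\langle y,v_e\rangle$$
for all homology classes $x,y$ on a smooth fiber, and the left side is divisible by
$n$. Every cycle in $\Lambda$ lifts to the smooth fiber, so it has the form
$(\langle x,v_e\rangle)_e$ for some $x$. Now apply Lemma \ref{l:graph}.
\end{proof}

\section{Families with arbitrary moduli}\label{sec-bound}

In this section, we prove the bound on $n$ that holds for all non-isotrivial
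families. We combine Lemma \ref{l:nodes} with two classical inequalities for fibered
surfaces. The first is the slope inequality. The second comes from counting
$(1,1)$-classes, as in \cite{Be}.

\begin{prop}\label{p:level}
If a non-isotrivial family of curves of genus $g\geq 1$ over a dense open subset of
$\PP^1$ has level $n$, then $n<4+2/g$.
\end{prop}

\begin{proof}
We may assume that $n\geq 3$, and that the family has a section if $g=1$. By Lemma
\ref{l:nodes}, the minimal regular model $f:Y\to\PP^1$ is semistable. Let
$\lambda=\deg f_*\omega_{Y/\PP^1}$, let $\delta$ be the total number of nodes in the
fibers, and let $r$ be the sum of the first Betti numbers of their dual graphs. Then
\begin{equation}\label{e:two}
nr\leq\delta\leq\Big(8+\frac4g\Big)\lambda.
\end{equation}
The first inequality is Lemma \ref{l:nodes}. For $g\geq 2$, the second is the slope
inequality of Cornalba--Harris and Xiao \cite{CH,Xi}. For $g=1$, it is the identity
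$\delta=12\lambda$.

Let $q=h^0(Y,\Omega^1_Y)$. A holomorphic $1$-form that vanishes on a general fiber
comes from $\PP^1$, and so is zero. Hence the Jacobian of a general fiber maps onto
the Albanese variety of $Y$, and $q\leq g$. If $q=g$, these Jacobians are all
isogenous to one abelian variety, so they fall into countably many isomorphism
classes as principally polarized abelian varieties. By the Torelli theorem, the
family would then be isotrivial. Thus $q\leq g-1$.

The surface $Y$ has topological Euler characteristic $4-4g+\delta$, and
$\chi(\mathcal O_Y)=\lambda+1-g$. Therefore
$$b_2(Y)=2-4g+\delta+4q,\qquad h^{2,0}(Y)=\lambda-g+q,$$
and
$$h^{1,1}(Y)=2+\delta-2\lambda-2(g-q).$$
On the other hand, an ample class, the class of a fiber, and all but one of the
components of each singular fiber are linearly independent. There are $2+\delta-r$ of
these classes. It follows that
$$2\lambda\leq r-2(g-q)\leq r-2.$$
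Together with \eqref{e:two}, this gives $nr\leq(4+2/g)(r-2)$. In particular $r>0$,
and $n<4+2/g$.
\end{proof}

\begin{thm}\label{t:main}
Suppose that $(G,X)$ parametrizes the $n$-Selmer elements of a non-isotrivial curve
of genus $g$. Then $n\leq 5$ if $g=1$, and $n\leq 4$ if $g\geq 2$.
\end{thm}

\begin{proof}
By Corollary \ref{c:split} and Proposition \ref{p:level}, we have $n<4+2/g$.
\end{proof}

\begin{rem}
For the universal elliptic curve over $X(5)$ we have $r=12$, $\delta=60$ and
$\lambda=5$, and the inequality $nr\leq(4+2/g)(r-2)$ is an equality.
\end{rem}

\section{Families with general moduli}\label{sec-general}

In this section, we treat curves whose moduli locus is the whole moduli space. In
each case that we exclude, we construct a nonzero regular pluricanonical form on a
projective space.

\begin{thm}\label{t:gen}
Let $g\geq 1$ and $n\geq 2$. There is a pair $(G,X)$ that parametrizes the $n$-Selmer
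elements of a curve of genus $g$ with dense image in the moduli space if and only if
$$(g,n)\in\{(1,2),\,(1,3),\,(1,4),\,(1,5),\,(2,2),\,(2,3),\,(3,2)\}.$$
In these cases $X$ can be taken to be a representation.
\end{thm}

\begin{proof}
The cases with $g=1$ are the four representations of \S\ref{sec-intro}. The case
$(2,2)$ is the action of $SO_5$ on traceless self-adjoint operators \cite{BG1}. The
case $(2,3)$ is the action of $SL_9/\mu_3$ on $\bigwedge^3\CC^9$ \cite{RS,RT}. The
case $(3,2)$ is the representation attached to $E_7$ in \cite{Th1}, whose curves are
the plane quartics with a marked flex.

For the converse, Theorem \ref{t:main} settles $g=1$. So assume that $g=2$ and
$n\geq 4$, or $g=3$ and $n\geq 3$, or $g\geq 4$. Let $d=3g-3$. By Corollary
\ref{c:split}, there is a family of level $n$ over a dense open set $B\subset\PP^d$
whose moduli map is dominant.

Let $\lambda$ be the Hodge class on the stack $\Mbar_g$, and let
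$\delta=\sum_i\delta_i$ be the boundary. The canonical class is $13\lambda-2\delta$
\cite{HM}. The $\QQ$-divisor class
$$\Theta=(2^g+1)\lambda-2^{g-3}\delta_0-
\sum_{i=1}^{\lfloor g/2\rfloor}(2^i-1)(2^{g-i}-1)\delta_i$$
is effective. For $g\geq 3$, it is a positive multiple of the class of the theta-null
divisor \cite{Te}. For $g=2$, it is zero, by the relation
$10\lambda=\delta_0+2\delta_1$. We have
$$K_{\Mbar_g}+\delta=\frac{13}{2^g+1}\,\Theta+\sum_i\alpha_i\delta_i,$$
where
$$\alpha_0=\frac{13\cdot 2^{g-3}}{2^g+1}-1,\qquad
\alpha_i=\frac{13(2^i-1)(2^{g-i}-1)}{2^g+1}-1\quad(i\geq 1).$$
For $g=2,3,4$, the values of $\alpha_0$ are $\frac3{10},\frac49,\frac9{17}$, and those
of $\alpha_1$ are $\frac85,\frac{10}3,\frac{74}{17}$. Both increase with $g$, and
$\alpha_i\geq\alpha_1$ for $i\geq 1$. Put $e=1$ if $n\geq 3$, and $e=2$ if $n=2$. Our
assumption on $(g,n)$ gives
\begin{equation}\label{e:alpha}
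n\alpha_0\geq 1\qquad\text{and}\qquad\alpha_i\geq e\quad(i\geq 1).
\end{equation}
For a sufficiently divisible $m>0$, choose a nonzero section of
$m(K_{\Mbar_g}+\delta)$ that vanishes to order at least $m\alpha_i$ along each
$\delta_i$. It pulls back to a nonzero $m$-canonical form $\sigma$ on $B$. We claim
that $\sigma$ is regular along every prime divisor $D\subset\PP^d\setminus B$. This is
a contradiction, since $\PP^d$ has no nonzero pluricanonical forms.

Choose coordinates $x,y_2,\dots,y_d$ at a general point of $D$, with $D=\{x=0\}$, and
write $dy=dy_2\wedge\dots\wedge dy_d$. Let $T$ be the monodromy around $D$, and make
the base change $x=u^e$. The new monodromy $T^e$ is trivial modulo $en$, and
$en\geq 3$. By Lemma \ref{l:nodes}, the family extends to a family of stable curves
across $u=0$.

Suppose first that the stable fibers over $u=0$ are singular. Let $d_i$ be the order
in $u$ of the pullback of $\delta_i$. This is the number of nodes of type $i$ in the
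minimal regular model over a transversal disc. Logarithmic forms pull back to
logarithmic forms, and $du/u=dx/(ex)$. Hence
$$\sigma=h\cdot\Big(\frac{dx}{x}\wedge dy\Big)^{\otimes m},\qquad
\operatorname{ord}_x h\geq\frac me\sum_i\alpha_id_i.$$
If $d_0>0$, then $d_0\geq en$ by Lemma \ref{l:nodes}. Otherwise $d_i\geq 1$ for some
$i\geq 1$. In both cases \eqref{e:alpha} gives $\operatorname{ord}_xh\geq m$, so
$\sigma$ is regular along $D$.

Suppose next that the fibers over $u=0$ are smooth. If $e=1$, there is nothing to
prove. So let $n=2$, and hence $g\geq 4$. The involution $u\mapsto -u$ lifts to the
extended family. It acts on the central fiber $C_0$ by an automorphism $\iota$ that
induces $T$ on homology. Since $T^2=1$ and $T\equiv 1\pmod 2$, the operator
$(1+T)/2$ is a self-adjoint idempotent endomorphism of the Jacobian of $C_0$. A
Jacobian is indecomposable as a polarized abelian variety, so $T=\pm1$. Thus $\iota$
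is the identity or a hyperelliptic involution.

Choose coordinates $z_1,\dots,z_d$ on the universal deformation space of $C_0$ in
which $\iota$ is diagonal. The classifying map is equivariant. So the
$\iota$-invariant coordinates pull back to holomorphic functions of $(x,y)$, and the
anti-invariant ones pull back to functions $u\,w(x,y)$ with $w$ holomorphic. If
$\iota$ is the identity, all the coordinates are invariant and $\sigma$ is regular. If
$\iota$ is hyperelliptic, exactly $g-2$ of them are anti-invariant. Since
$d(uw)=u\,(dw+w\,dx/(2x))$, the form $dz_1\wedge\dots\wedge dz_d$ pulls back to a
holomorphic multiple of
$$u^{g-2}\,\frac{dx}{x}\wedge dy=u^{g-4}\,dx\wedge dy.$$
As $g\geq 4$, the coefficient of $\sigma$ is bounded near $D$. This proves the claim.
\end{proof}

\section{The hyperelliptic case}\label{sec-hyp}

In this section, we run the same argument on the moduli space of branch points.

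\begin{thm}\label{t:hyp}
Let $g\geq 2$ and $n\geq 2$. There is a pair $(G,X)$ that parametrizes the $n$-Selmer
elements of a curve whose moduli locus is the hyperelliptic locus of $M_g$ if and only
if $n=2$ or $(g,n)=(2,3)$. In these cases $X$ can be taken to be a representation.
\end{thm}

\begin{proof}
The case $n=2$ is realized by the action of $SO_{2g+1}$ on traceless self-adjoint
operators \cite{BG1}, and the case $g=2$ is part of Theorem \ref{t:gen}. It remains to
exclude $g\geq 3$, $n\geq 3$. Put $N=2g+2\geq 8$ and $d=N-3$. By Corollary
\ref{c:split}, we would have a family of hyperelliptic curves of level $n$ over a
dense open set $B\subset\PP^d$, with generically finite moduli map.

Let $\Delta=\sum_{k=2}^{N/2}\Delta_k$ be the boundary of $\overline M_{0,N}$, where
$\Delta_k$ consists of the curves with a node that separates $k$ of the points from
the others. By \cite[Lemma 3.5]{KM},
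$$K_{\overline M_{0,N}}+\Delta\sim_{\QQ}\sum_k\kappa_k\Delta_k,\qquad
\kappa_k=\frac{k(N-k)}{N-1}-1.$$
Since $N\geq 8$, we have $\kappa_2\geq\frac57$, and $\kappa_k\geq\kappa_3\geq\frac87$
for $3\leq k\leq N/2$. For a sufficiently divisible $m$, there is a section of
$m(K_{\overline M_{0,N}}+\Delta)$ with divisor $m\sum\kappa_k\Delta_k$. It is unique up
to a scalar, so after squaring it we may assume that it is invariant under the
symmetric group. Ordering the branch points gives a map from a finite \'etale cover of
$B$ to $M_{0,N}$. The pullback of our section descends to a nonzero $m$-canonical form
$\sigma$ on $B$. Once more, we show that $\sigma$ is regular along every prime divisor
$D\subset\PP^d\setminus B$.

Use coordinates $x,y_2,\dots,y_d$ at a general point of $D$ as before. By Lemma
\ref{l:nodes}, the family extends to a family of stable curves with no base change.
If the fibers over $D$ are smooth, the branch points stay distinct and can be ordered
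locally, so $\sigma$ is regular. Suppose that they are singular. After extracting a
root of $x$, the branch points define a map to $\overline M_{0,N}$ that sends $D$ into
the boundary. Each node $\nu$ of the limiting rational curve has a type $k_\nu$ and a
local equation $st=x^{b_\nu}$ with $b_\nu\in\QQ_{>0}$. We call $b_\nu$ its thickness.
Then
$$\sigma=h\cdot\Big(\frac{dx}{x}\wedge dy\Big)^{\otimes m},\qquad
\operatorname{ord}_xh\geq m\sum_\nu\kappa_{k_\nu}b_\nu,$$
and we have to show that the last sum is at least $1$.

The stable hyperelliptic curve is the stable model of the admissible double cover of
this rational curve (see \cite[\S4]{CH}). If $k_\nu$ is odd, then $\nu$ gives one node
of thickness $b_\nu/2$. If $k_\nu\geq 4$ is even, it gives two nodes of thickness
$b_\nu$. If $k_\nu=2$, it gives one non-separating node of thickness $2b_\nu$, after
the contraction of a rational component. All these thicknesses are positive integers,
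because the stable family exists with no base change.

Hence, if $k_\nu\geq 3$ for some $\nu$, then $b_\nu\geq 1$ and the sum is at least
$\frac87$. If $k_\nu=2$ for all $\nu$, then $\sum2b_\nu$ is the number of
non-separating nodes in the minimal regular model. By Lemma \ref{l:nodes}, this number
is at least $n\geq 3$, and the sum is at least $\frac57\cdot\frac32>1$.
\end{proof}

\section{Elliptic curves with marked points}\label{sec-one}

In this section, $C$ is an elliptic curve over $K$ with $m$ marked $K$-points besides
the origin. We say that the marked points are \emph{general} if the moduli locus is
all of $M_{1,m+1}$. We begin with the one construction that we need. It is modelled on
Thorne's use of symmetric spaces for plane quartics \cite{Th2}.

\begin{ex}\label{ex-spin}
Let $\theta$ be an involution of $\Gamma=\Spin_8$ that inverts a maximal torus $A$, and
let $G=\Gamma^\theta$. The group $\Gamma$ acts transitively on
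$X=\{\gamma\,\theta(\gamma)^{-1}:\gamma\in\Gamma\}$, and $G$ acts on it by conjugation.
A general point of $A\subset X$ has stabilizer $A[2]$ in $G$. By \cite{Ri}, the map
$G/A[2]\times A\to X$ is generically a Galois cover whose group is the Weyl group $W$
of type $D_4$. Thus $\CC(A)^W\subset K$, and $S$ is the group $A[2]$ with the Galois
group acting through $W$.

Let $t_1^{\pm1},\dots,t_4^{\pm1}$ be the weights of the vector representation, and let
$C$ be the curve
$$y^2=\prod_{i=1}^4\big(x-t_i-t_i^{-1}\big),$$
which is defined over $\CC(A)^W$. It has two rational points at infinity, and the
points
$$\Big(2,\ \prod_i\big(t_i^{1/2}-t_i^{-1/2}\big)\Big),\qquad
\Big(-2,\ \prod_i\big(t_i^{1/2}+t_i^{-1/2}\big)\Big).$$
These are rational as well, because the two products are the difference and the sum of
the half-spin characters. A general genus one curve with four points $p_0,\dots,p_3$
arises in this way: take for $x$ the function with polar divisor $p_0+p_1$ and with
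$x(p_2)=2$, $x(p_3)=-2$. The signs of $y(p_2)$ and $y(p_3)$ can be adjusted by
inverting one $t_i$ and by changing the sign of $(t_1t_2t_3t_4)^{1/2}$.

Finally, $A[2]=L/2L$, where $L\subset\ZZ^4$ is the lattice of vectors with even sum.
Reduction modulo $2$ maps $L/2L$ onto the group of even subsets of the four branch
points, compatibly with $W$. The quotient of this group by complementation is $J[2]$.
Hence $(G,X)$ parametrizes the $2$-Selmer elements of an elliptic curve with three
general marked points.
\end{ex}

\begin{thm}\label{t:one}
Let $m\geq 1$ and $n\geq 2$. There is a pair $(G,X)$ that parametrizes the $n$-Selmer
elements of an elliptic curve with $m$ general marked points if and only if $n=2$ and
$m\leq 3$, or $n=3$ and $m=1$.
\end{thm}

\begin{proof}
Example \ref{ex-spin} gives the cases with $n=2$, and the action of $SL_3^3$ on
$\CC^3\otimes\CC^3\otimes\CC^3$ gives $n=3$, $m=1$ \cite{BH}. Conversely, $n\leq 5$ by
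Theorem \ref{t:main}. Since we can forget marked points, it is enough to exclude
$$(n,m)=(2,4),\ (3,2),\ (4,1),\ (5,1).$$
In each of these cases, there is a nonzero cusp form $f$ of weight $m+2$ for the
principal congruence subgroup of level $n$. In the first three, we can take
$\eta^{12}$, $\eta^8$ and $\eta^6$, where $\eta$ is the Dedekind function. In the last,
the space of cusp forms has dimension $4$. The holomorphic form
$$f(\tau)\,d\tau\wedge dz_1\wedge\dots\wedge dz_m$$
descends to the moduli space of elliptic curves with a level $n$ structure and $m$
marked points. It is square integrable there, since the integral is a constant multiple
of the Petersson norm of $f$. Corollary \ref{c:split} would give a dominant, generically
finite map to this moduli space from an open subset of $\PP^{m+1}$. The pullback of the
form would be nonzero and square integrable, so it would extend to a holomorphic form of
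top degree on $\PP^{m+1}$. This is impossible.
\end{proof}

\section{Remaining cases and questions}\label{sec-questions}

In this section, we indicate where our hypotheses are needed and what is left open.

The assumption that $X$ is of homogeneous type is what makes the fixed loci unirational
in Lemma \ref{l:split}, and it cannot be dropped. Elements of the $6$-Selmer group of an
elliptic curve can be described by a binary quartic and a ternary cubic with the same
Jacobian (see \cite{Fi}). Such pairs form a subvariety of a representation, with generic
stabilizer $E[2]\times E[3]=E[6]$. By Theorem \ref{t:main}, this subvariety cannot be
replaced by a representation of any group.

The assumption that the curve is non-isotrivial is also needed. For a constant curve,
the finite group $G=J[n]$ acting on a point satisfies Definition \ref{d:param} for every
$n$. Families of twists lie between these two extremes, and our method says nothing about
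them.

\begin{pro}
Let $E$ be an elliptic curve. For which $n$ is there a representation of a connected
group that parametrizes the $n$-Selmer elements of a non-constant quadratic twist of $E$?
\end{pro}

For non-isotrivial curves of genus at least two, Theorem \ref{t:main} leaves
$n\in\{2,3,4\}$. The values $2$ and $3$ occur. By Theorems \ref{t:gen} and \ref{t:hyp}, the
value $4$ could only occur for a special family. A negative answer to the following
question would exclude it altogether.

\begin{pro}
Is there a non-isotrivial curve of genus at least two over $\CC(t)$ whose Jacobian has
all of its $4$-torsion defined over $\CC(t)$?
\end{pro}

\end{document}
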